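# Weakly Commutative Aggregation beyond Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang (2024) shows that, under Pareto and Monotonicity, Weak Commutativity of aggregation and updating characterizes dual-self aggregation. I show that Pareto is redundant in this theorem. I then drop Pareto and weaken Monotonicity to first-order stochastic dominance, requiring in addition only that unanimous probabilities are not ignored. Weak Commutativity now characterizes dual-self rules in which the weight of each expert varies with the payoff level. The result holds for every state space with at least three states. On a finite state space it excludes an explicit set of cases, and an exclusion is unavoidable. Finally, Pareto restores the original model if and only if there are more states than experts.

## 1. Introduction

A basic question about belief aggregation is how much structure follows from consistency with Bayesian updating. Yang (2024) studies a decision-maker (DM) who turns the beliefs of $n$ experts into a preference, and proposes *Weak Commutativity*: updating and aggregation commute whenever the experts agree about every state outside the realized event. The main theorem of that paper states that a *regular* rule satisfies this axiom if and only if it is a *dual-self* rule, which takes a max-min over weighted averages of the experts' expected utilities.

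Regularity consists of two conditions, Pareto and Monotonicity. Together they make the DM's evaluation a function of the experts' expected utilities alone. This excludes natural behavior that has no conflict with updating.

**Thought Experiment 1** (Specialized Expertise). A project pays $-1$, $0$ or $1$. Alice specializes in downside risk and Bob in upside potential, so the DM subtracts Alice's expected loss from Bob's expected gain. Suppose Alice reports $(.5,0,.5)$ and Bob reports $(0,1,0)$. Both value the project at $0$, but the DM values it at $-.5$, which violates Pareto. If the experts swap reports, their valuations stay the same while the DM's rises to $.5$, which violates Monotonicity. Yet the rule satisfies Weak Commutativity.

This paper makes three contributions. First, Yang's theorem holds without Pareto, and only the equality part of Monotonicity is needed (Theorem 3.1).

Second, I characterize Weak Commutativity when Pareto is dropped and Monotonicity is weakened to stochastic dominance, subject to a nondegeneracy condition (Theorem 3.2, the main result). The value $U$ of an act $v$ satisfies

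$$
\varphi(U)=\max_{\Lambda\in\boldsymbol\Lambda}\ \min_{(\varphi_1,\dots,\varphi_n)\in\Lambda}\ \sum_{i=1}^n\int\varphi_i(v)\,d\mu_i ,
$$

where the $\varphi_i$ are nondecreasing functions that sum to $\varphi$. The formula holds everywhere on an infinite state space. On a finite one, it holds unless the act has distinct payoffs in all states and the experts disagree about every state.

Third, I determine when Pareto collapses these rules to the dual-self model. It does so exactly when states outnumber experts (Theorem 4.1).

### 1.1 Literature Review

**Commutativity and Opinion Pooling.** Commutativity goes back to Madansky (1964). It conflicts with linear pooling (Genest, 1984) and supports geometric pooling (Dietrich, 2021). The closest work is Yang (2024), from which I take the framework, the axiom, and the device of replacing an act on an event by its conditional certainty equivalent. Dual-self representations are due to Chandrasekher, Frick, Iijima and Le Yaouanq (2022), building on Ghirardato, Maccheroni and Marinacci (2004). Lemma A.6 is an abstract form of their representation of monotone constant-linear functionals. Lemma A.3 is a three-state version of the Kolmogorov–Nagumo–de Finetti theorem (Hardy, Littlewood and Pólya, 1934, Theorem 215).

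**Aggregation without Pareto.** Mongin (2016) argues that unanimity can be spurious. Bommier, Fabre, Goussebaïle and Heyen (2022) respond with rules that aggregate beliefs cautiously, and the reports in Thought Experiment 1 come from their motivating example. Van Oosten and Wang (2025) study models that first assign one distribution to an act and then evaluate it. Hill (2026) accommodates expertise that varies across issues by aggregating confidence in beliefs. Here, payoff-dependent weights are derived from a condition on updating.

Section 2 gives the setup and Section 3 the characterizations. Section 4 studies the size of the state space, and Section 5 discusses the assumptions. Proofs are in the appendices.

## 2. Setup

The set of experts is $N=\{1,\dots,n\}$, with $n\ge2$. The state space $\Omega$ has $\ell\ge3$ elements, and $\ell=\infty$ is allowed. Let $\Delta\Omega$ be the set of finitely supported distributions. A *suggestion profile* is $\boldsymbol\mu=(\mu_1,\dots,\mu_n)\in(\Delta\Omega)^n$. It is a *consensus* if all $\mu_i$ coincide.

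The DM has a fixed linear utility index with range $\mathbb R$. I identify each Anscombe–Aumann act with its state-contingent utility, so an *act* is a function $v:\Omega\to\mathbb R$ with finitely many values, called *payoffs*. Write $\mu_i\cdot v$ for the expectation of $v$, and $\boldsymbol\mu\cdot v\in\mathbb R^n$ for the vector of expectations. The act $vEh$ equals $v$ on $E$ and $h$ elsewhere. If every $\mu_i(E)>0$, then $\boldsymbol\mu^E$ is the profile of conditional distributions.

**Definition 2.1.** An *aggregation rule* assigns to each $\boldsymbol\mu$ a functional $U_{\boldsymbol\mu}$ on acts that is continuous in the sup norm, satisfies $U_{\boldsymbol\mu}(c)=c$ for constants $c$, and satisfies *Dominance*: $v\ge w$ implies $U_{\boldsymbol\mu}(v)\ge U_{\boldsymbol\mu}(w)$.

For finite $\Omega$, these are the rules of Yang (2024), written in terms of certainty equivalents. That paper maintains the following assumption.

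**Assumption 1** (Regularity).

1. *Pareto:* if $\boldsymbol\mu\cdot v\ge\boldsymbol\mu\cdot w$, then $U_{\boldsymbol\mu}(v)\ge U_{\boldsymbol\mu}(w)$.
2. *Monotonicity:* if $\boldsymbol\mu'\cdot v\ge\boldsymbol\mu\cdot v$, then $U_{\boldsymbol\mu'}(v)\ge U_{\boldsymbol\mu}(v)$.

I work with a weaker one.

**Assumption 2** (Weak Regularity).

1. *Stochastic Monotonicity:* if $\mu_i'(v>t)\ge\mu_i(v>t)$ for all $i$ and $t$, then $U_{\boldsymbol\mu'}(v)\ge U_{\boldsymbol\mu}(v)$.
2. *Sensitivity:* for all $x>y$, some act with range $\{x,y\}$ has different values at two consensus profiles, each of which gives both payoffs positive probability.

Every regular rule is weakly regular. Stochastic dominance raises expectations, so Monotonicity implies Stochastic Monotonicity. At a consensus, Pareto equates the value of an act with its expectation, which implies Sensitivity.

## 3. Weakly Commutative Aggregation Rules

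### 3.1 The Axiom

**Axiom 1** (Weak Commutativity). Suppose every $\mu_i(E)>0$, and $\mu_1(\omega)=\dots=\mu_n(\omega)$ for every $\omega\notin E$. Then for all acts $v,w$,

$$
U_{\boldsymbol\mu}(vEh)\ge U_{\boldsymbol\mu}(wEh)\ \text{ for all }h\iff U_{\boldsymbol\mu^E}(v)\ge U_{\boldsymbol\mu^E}(w).
$$

I begin with the special case of constant weights and then turn to the general case.

### 3.2 Dual-self Aggregation Rules

Let $\Delta N$ be the set of distributions over experts. A rule is a *dual-self rule* if there is a nonempty, Hausdorff-compact collection $\boldsymbol\Lambda$ of nonempty closed convex subsets of $\Delta N$ such that

$$
U_{\boldsymbol\mu}(v)=\max_{\Lambda\in\boldsymbol\Lambda}\min_{\lambda\in\Lambda}\sum_i\lambda_i\,\mu_i\cdot v. \tag{1}
$$

A rule satisfies *Mean Invariance* if $\boldsymbol\mu\cdot v=\boldsymbol\mu'\cdot v$ implies $U_{\boldsymbol\mu}(v)=U_{\boldsymbol\mu'}(v)$. This is the equality part of Monotonicity.

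**Theorem 3.1.** *For any aggregation rule, the following are equivalent:*

1. *Weak Commutativity and Monotonicity hold;*
2. *Weak Commutativity and Mean Invariance hold;*
3. *the rule is a dual-self rule.*

This is Theorem 3.3 of Yang (2024) without Pareto. Since dual-self rules are regular, Pareto can also be deleted from Yang's characterizations of linear and multiple-weight rules.

### 3.3 Payoff-dependent Dual-self Aggregation Rules

An *index* is a continuous, strictly increasing $\varphi:\mathbb R\to\mathbb R$ with $\varphi(0)=0$. A *split* of $\varphi$ is a tuple $\Phi=(\varphi_1,\dots,\varphi_n)$ of nondecreasing functions with $\varphi_i(0)=0$ and $\sum_i\varphi_i=\varphi$. The increments of each $\varphi_i$ are bounded by those of $\varphi$. By Arzelà–Ascoli, the convex set $\Delta_\varphi$ of splits is therefore compact and metrizable under locally uniform convergence.

**Definition 3.1.** A rule is a *payoff-dependent dual-self rule* if there are an index $\varphi$ and a nonempty, Hausdorff-compact collection $\boldsymbol\Lambda$ of nonempty closed convex subsets of $\Delta_\varphi$ such that

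$$
\varphi\big(U_{\boldsymbol\mu}(v)\big)=\max_{\Lambda\in\boldsymbol\Lambda}\min_{\Phi\in\Lambda}\sum_i\int\varphi_i(v)\,d\mu_i. \tag{2}
$$

To interpret (2), let $\lambda_i(t)=(d\varphi_i/d\varphi)(t)$ and $m=\min v$. Then

$$
\sum_i\int\varphi_i(v)\,d\mu_i=\varphi(m)+\int_m^\infty\sum_i\lambda_i(t)\,\mu_i(v>t)\,d\varphi(t). \tag{3}
$$

The DM thus uses a separate linear pool $\lambda(t)\in\Delta N$ for each question "does the payoff exceed $t$?" The two selves, one maximizing and one minimizing, choose the whole schedule of pools. Rule (1) is the case $\varphi_i(x)=\lambda_ix$.

Every pair $(\varphi,\boldsymbol\Lambda)$ defines a weakly regular rule. Indeed, (3) lies between $\varphi(\min v)$ and $\varphi(\max v)$, is equicontinuous in $v$, is monotone in $v$ and in the tail probabilities, and equals $\int\varphi(v)\,d\mu_1$ at a consensus.

**Definition 3.2.** A pair $(\boldsymbol\mu,v)$ is *exceptional* if $v$ is injective and there is no state to which all experts assign the same probability.

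There are no exceptional pairs when $\Omega$ is infinite.

**Theorem 3.2.** *A weakly regular rule satisfies Weak Commutativity if and only if it agrees with a payoff-dependent dual-self rule at every nonexceptional pair. The index $\varphi$ is unique up to a positive factor.*

*In particular, when $\Omega$ is infinite, the weakly regular rules that satisfy Weak Commutativity are exactly the payoff-dependent dual-self rules.*

**Sketch of the Proof.** Weak Commutativity first makes the DM an expected-$\varphi$ maximizer at consensus profiles. It then extends $\varphi\circ U$ to a homogeneous functional $K$ on tuples of signed measures. The representation follows from a Lipschitz inequality for $K$.

The difficulty is that Stochastic Monotonicity compares two tuples only if their payoffs fit together into $\ell$ states. To compare arbitrary tuples, I cut their tail functions at a common point and exchange the pieces. One of the two hybrids always has few enough jumps, and passing through it loses nothing in the inequality. Induction completes the argument.

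### 3.4 Examples

**Specialized Expertise.** Let $\varphi(x)=x$, and let $\boldsymbol\Lambda$ contain only the split $\varphi_1(x)=\min\{x,0\}$, $\varphi_2(x)=\max\{x,0\}$. This is the rule of Thought Experiment 1.

**Aversion to Disagreement.** Let $\boldsymbol\Lambda=\{\Delta_\varphi\}$. By (3),

$$
\varphi(U_{\boldsymbol\mu}(v))=\varphi(m)+\int_m^\infty\min_i\mu_i(v>t)\,d\varphi(t).
$$

The DM follows the most pessimistic expert at each threshold. This is the cautious kind of aggregation studied by Bommier et al. (2022); see also Van Oosten and Wang (2025, Example 1). It violates Pareto but satisfies Weak Commutativity.

## 4. Weak Commutativity and the Size of the State Space

Theorem 3.1 removes Pareto and keeps Monotonicity. The next result keeps Pareto and weakens Monotonicity.

**Theorem 4.1.** *Every rule satisfying Weak Commutativity, Pareto and Stochastic Monotonicity is a dual-self rule if and only if $\ell>n$.*

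When $\Omega$ is finite, exceptional pairs are generic, so it matters what happens at them. The representation can fail there, but the error vanishes as the number of states grows.

**Proposition 4.1.** *Let $\Omega$ be finite.*

1. *Some weakly regular rule satisfies Weak Commutativity and is not a payoff-dependent dual-self rule. If $\ell\le n$, it can be chosen to satisfy Pareto.*
2. *Suppose a rule $U$ agrees at all nonexceptional pairs with a payoff-dependent dual-self rule $V$ with index $\varphi$. Then at every pair,*

$$
\big|\varphi(U_{\boldsymbol\mu}(v))-\varphi(V_{\boldsymbol\mu}(v))\big|\le\frac{\varphi(\max v)-\varphi(\min v)}{\ell-1}.
$$

## 5. Discussion

One might hope that Weak Commutativity alone yields (2). Proposition 4.1 shows that the restriction to nonexceptional pairs cannot be removed. Neither part of Weak Regularity can be removed either.

For Stochastic Monotonicity, fix a state $\omega_0$. Let the DM adopt expert 1's belief if the experts disagree about $\omega_0$, and expert 2's belief otherwise. The conditioning in Axiom 1 never changes whether $\omega_0$ is disputed, so Weak Commutativity holds. Pareto and Sensitivity also hold. Now let $v$ pay $1$ on $\{\omega_0,\omega_1\}$ and $0$ elsewhere, and let all experts but the first be sure of a third state. The value of $v$ is $1$ if expert 1 is sure of $\omega_0$, and $0$ if she is sure of $\omega_1$. This contradicts (2) at nonexceptional pairs.

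For Sensitivity, let $U_{\boldsymbol\mu}(v)$ be the lowest payoff to which some expert gives positive probability. This rule satisfies Stochastic Monotonicity and Weak Commutativity, but it violates (2) at consensus profiles. I do not classify the rules that fail Sensitivity. Even at consensus profiles, that problem involves nonstrict means (Fodor and Marichal, 1997).

## Appendix A: Proof of Theorem 3.2

Steps 1–5 prove the "only if" side, and Step 6 proves the converse.

A *lottery profile* $P=(P_1,\dots,P_n)$ consists of finitely supported distributions on $\mathbb R$. Its *support* is the union of their supports. A pair $(\boldsymbol\mu,v)$ *induces* the profile $P_i=\mu_i\circ v^{-1}$. When a single measure is added to a profile, it is added to every coordinate.

### Step 1: Reduction to Lotteries

This step uses only Weak Commutativity and *Law Invariance*: $U_{\boldsymbol\mu}(v)=U_{\boldsymbol\mu'}(v)$ whenever $(\boldsymbol\mu,v)$ and $(\boldsymbol\mu',v)$ induce the same lottery profile. Law Invariance follows from Stochastic Monotonicity, and also from Mean Invariance.

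First, payoffs in states that all experts consider null are irrelevant. Suppose every $\mu_i(E)=1$ and $v=w$ on $E$. Then $vEh=wEh$ for all $h$ and $\boldsymbol\mu^E=\boldsymbol\mu$, so Axiom 1 gives $U_{\boldsymbol\mu}(v)=U_{\boldsymbol\mu}(w)$.

**Lemma A.1.** *If the support of $P$ has fewer than $\ell$ points, then all pairs that induce $P$ have the same value, denoted $M(P)$.*

*Proof.* Let $Z$ be the support. For an injection $\iota:Z\to\Omega$, set $\mu_i^\iota(\iota(z))=P_i(z)$, and take any act with $v(\iota(z))=z$ on $Z$. Since null states are irrelevant, $U_{\boldsymbol\mu^\iota}(v)$ depends only on $\iota$. Call it $m(\iota)$. By Law Invariance, every pair inducing $P$ has value $m(\iota)$ for some $\iota$.

If $\iota$ and $\iota'$ differ at only one point, a single act serves for both, so $m(\iota)=m(\iota')$ by Law Invariance. Any two injections are connected by such moves, because a vacant state always exists. To put $z$ in its target state, first move the occupant of that state, if any, to a vacant one. This does not disturb points already in place. ∎

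For $\alpha\in[0,1]$, let $x\circ_\alpha y$ be the value of $M$ when every expert has the lottery $\alpha\delta_x+(1-\alpha)\delta_y$. It is continuous in $(x,y)$ and satisfies $x\circ_\alpha y=y\circ_{1-\alpha}x$ and $x\circ_1y=x$.

**Lemma A.2.** *Suppose all experts give state $\omega$ probability $1-\alpha<1$, and let $E=\Omega\setminus\{\omega\}$. Then $U_{\boldsymbol\mu}(v)=U_{\boldsymbol\mu^E}(v)\circ_\alpha v(\omega)$.*

*Proof.* Let $c=U_{\boldsymbol\mu^E}(v)$. Axiom 1 with $h=v$ gives $U_{\boldsymbol\mu}(v)=U_{\boldsymbol\mu}(cEv)$. The act $cEv$ gives every expert the lottery $\alpha\delta_c+(1-\alpha)\delta_{v(\omega)}$. Apply Lemma A.1. ∎

Suppose $P$ is supported in $Z$, with $|Z|<\ell$ and $z\in Z$. Realize $P$ on $|Z|$ states, and give a further state the payoff $z$ and the common probability $1-\alpha$. Lemma A.2 gives

$$
M\big(\alpha P+(1-\alpha)\delta_z\big)=M(P)\circ_\alpha z. \tag{4}
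$$

### Step 2: Constructing the Index

**Lemma A.3.** *There is an index $\varphi$, unique up to a positive factor, such that*

$$
\varphi(x\circ_\alpha y)=\alpha\varphi(x)+(1-\alpha)\varphi(y)\quad\text{for all }x,y,\alpha. \tag{5}
$$

*Proof.* Fix $L<H$ and let $\psi(t)=H\circ_tL$. Then $\psi(0)=L$ and $\psi(1)=H$, and $\psi$ is nondecreasing by Stochastic Monotonicity. By (4),

$$
\psi(t)\circ_\alpha L=\psi(\alpha t),\qquad \psi(t)\circ_\alpha H=\psi(\alpha t+1-\alpha).
$$

Let $s,t\in[0,1]$ and $\alpha\in(0,1)$. Consider a consensus on three states with probabilities $(a,b,c)=(\alpha s,\alpha(1-s),1-\alpha)$ and payoffs $(H,L,\psi(t))$. Lemma A.2 applied to the third state gives the value $\psi(s)\circ_\alpha\psi(t)$. Applied to the first state, it gives

$$
\big(\psi(t)\circ_{c/(b+c)}L\big)\circ_{b+c}H=\psi\Big(\frac{ct}{b+c}\Big)\circ_{b+c}H=\psi(a+ct).
$$

Hence

$$
\psi(s)\circ_\alpha\psi(t)=\psi\big(\alpha s+(1-\alpha)t\big). \tag{6}
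$$

*The function $\psi$ is strictly increasing.* Suppose $\psi(s)=\psi(t)$ with $s<t$. Any $r\in(0,1)$ can be written as $\alpha(s+t)/2+(1-\alpha)r'$ with $\alpha\in(0,1)$ and $r'\in[0,1]$. By (6), $\psi$ has the same value at $\alpha s+(1-\alpha)r'$ and at $\alpha t+(1-\alpha)r'$, so it is constant near $r$. Thus $\psi$ is constant on $(0,1)$, contrary to Sensitivity. Since $L<H$ were arbitrary, it follows that $x\circ_{1/2}y$ lies strictly between $x$ and $y$ whenever $x\ne y$.

*The function $\psi$ is continuous.* Let $z$ be a one-sided limit of $\psi$ at $t$. By (6), $\psi(t+h/2)=\psi(t)\circ_{1/2}\psi(t+h)$. Letting $h\to0$ from that side gives $z=\psi(t)\circ_{1/2}z$, so $z=\psi(t)$.

By (6), $\psi^{-1}$ satisfies (5) on $[L,H]$. Any solution $\chi$ of (5) on this interval satisfies $\chi(\psi(t))=t\chi(H)+(1-t)\chi(L)$, so it is an affine transformation of $\psi^{-1}$. The solutions on the intervals $[-k,k]$, $k\ge1$, normalized by $\varphi(0)=0$ and $\varphi(1)=1$, therefore agree and define $\varphi$. The same observation gives uniqueness. ∎

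Every representation (2) implies (5), so this also proves the uniqueness claim in the theorem.

### Step 3: Extending the Functional

A *signed profile* $D=(D_1,\dots,D_n)$ consists of finitely supported signed measures on $\mathbb R$ with equal total mass. Its set of *disputed payoffs* is

$$
J(D)=\{z: D_1(z),\dots,D_n(z)\text{ are not all equal}\}.
$$

Let $\mathcal C=\{D:|J(D)|<\ell\}$. This set is closed under scalar multiplication. A pair is nonexceptional exactly when its induced profile lies in $\mathcal C$.

For $D\in\mathcal C$, put $Q_D(z)=\min_iD_i(z)$. The coordinates of $D-Q_D$ are nonnegative, are supported in $J(D)$, and have a common mass $s$. Define

$$
K(D)=s\,\varphi\Big(M\Big(\frac{D-Q_D}{s}\Big)\Big)+\int\varphi\,dQ_D,
$$

where the first term is zero if $s=0$. For $a\ge0$ and any finitely supported signed measure $Q$, the definition gives

$$
K(aD)=aK(D),\qquad K(D+Q)=K(D)+\int\varphi\,dQ. \tag{7}
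$$

**Lemma A.4.** *If a nonexceptional pair $(\boldsymbol\mu,v)$ induces $P$, then $\varphi(U_{\boldsymbol\mu}(v))=K(P)$.*

*Proof.* Suppose first that the support of $P$ has fewer than $\ell$ points. Start from $(P-Q_P)/s$, or from one atom of $Q_P$ if $s=0$. Mix in the remaining atoms of $Q_P$ one at a time. Applying (4) and (5) at each stage gives $\varphi(M(P))=K(P)$.

Suppose instead that the support has $\ell$ points. Then $v$ is injective, so the experts agree on some state $\omega$. Its probability $1-\alpha$ is less than one, since the support is not a singleton. Let $E=\Omega\setminus\{\omega\}$, and let $(\boldsymbol\mu^E,v)$ induce $P'$. The first case applies to $P'$. By Lemma A.2, (5) and (7),

$$
\varphi(U_{\boldsymbol\mu}(v))=\alpha K(P')+(1-\alpha)\varphi(v(\omega))=K(P).\qquad∎
$$

### Step 4: The Lipschitz Inequality

Write $\langle\Phi,D\rangle=\sum_i\int\varphi_i\,dD_i$ and $\pi(D)=\max_{\Phi\in\Delta_\varphi}\langle\Phi,D\rangle$.

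When $D$ has total mass zero, its *tail function* $S(t)=\big(D_i((t,\infty))\big)_{i\in N}$ is a right-continuous step function that vanishes outside a bounded set. Summation by parts gives $\langle\Phi,D\rangle=\sum_i\int S_i\,d\varphi_i$. Therefore

$$
\pi(D)=\int\max_iS_i\,d\varphi. \tag{8}
$$

The maximum is attained by giving the whole increment of $\varphi$ on each step to a maximizing expert.

**Lemma A.5.** *For all $D,D'\in\mathcal C$, $K(D)-K(D')\le\pi(D-D')$.*

*Proof.* Adding a single measure to $D$ or to $D'$ changes both sides by the same amount. So assume $D_1=D_1'=0$. Both profiles then have mass zero, and their tail functions $S$ and $S'$ jump exactly at $J(D)$ and $J(D')$. Let $Z=J(D)\cup J(D')$. The claim is trivial if $Z$ is empty.

**Case 1: $|Z|\le\ell$.** The function $r=\max_i(S_i-S_i')$ is the tail of a signed measure $\rho$ of mass zero supported in $Z$. By (8), $\int\varphi\,d\rho=\pi(D-D')$. Let $Q$ be uniform on $Z$. For small $\varepsilon>0$,

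$$
P=Q+\varepsilon D\quad\text{and}\quad P'=Q+\varepsilon(D'+\rho)
$$

are lottery profiles in $\mathcal C$, and each $P_i'$ stochastically dominates $P_i$. Since $|Z|\le\ell$, both profiles can be induced with the same act. Stochastic Monotonicity and Lemma A.4 give $K(P)\le K(P')$. By (7), this is the claim.

**Case 2: $|Z|>\ell$.** Consecutive points of $Z$ bound half-open *cells* $[a,b)$, on each of which $S$ and $S'$ are constant. Let $d(D,D')$ be the number of cells on which they differ. I argue by induction on $d$.

If $d=0$, then $Z=J(D)$. If $d=1$, with differing cell $[a,b)$, then $Z\setminus\{a,b\}$ is contained in both $J(D)$ and $J(D')$. One of these two sets also contains $a$, so $|Z|-1\le\ell-1$. Thus $d\le1$ always falls under Case 1.

Let $d\ge2$, and choose $t\in Z$ with a differing cell on each side. Let $W$ equal $S$ on $(-\infty,t)$ and $S'$ on $[t,\infty)$. Let $W'$ be the opposite hybrid. Since $t$ belongs to $J(D)$ or $J(D')$, the two hybrids together have at most

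$$
|J(D)\setminus\{t\}|+|J(D')\setminus\{t\}|+2\le2\ell-1
$$

jumps. One of them therefore has at most $\ell-1$ jumps. It is the tail function $S^*$ of some $D^*\in\mathcal C$ with $D_1^*=0$.

All jumps of $S^*$ lie in $Z$. Moreover, $S^*$ agrees with $S$ on one side of $t$ and with $S'$ on the other. Hence $d(D,D^*)$ and $d(D^*,D')$ are both smaller than $d$. At each point, one of $S-S^*$ and $S^*-S'$ is zero and the other equals $S-S'$. The induction hypothesis and (8) give

$$
K(D)-K(D')\le\pi(D-D^*)+\pi(D^*-D')=\pi(D-D').\qquad∎
$$

### Step 5: The Representation

The next lemma is proved in Appendix C.

**Lemma A.6.** *Let $\mathcal S$ be a nonempty compact, convex, metrizable subset of a locally convex space. Let $\langle\Phi,D\rangle$ be continuous and affine in $\Phi\in\mathcal S$ and linear in $D$. Let $\mathcal C$ be a nonempty cone, and suppose $K:\mathcal C\to\mathbb R$ satisfies, for all $D,D'\in\mathcal C$ and $a\ge0$,*

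$$
K(aD)=aK(D),\qquad K(D)-K(D')\le\max_{\Phi\in\mathcal S}\langle\Phi,D-D'\rangle .
$$

*Then there is a nonempty compact collection $\boldsymbol\Lambda$ of nonempty closed convex subsets of $\mathcal S$ such that $K(D)=\max_{\Lambda\in\boldsymbol\Lambda}\min_{\Phi\in\Lambda}\langle\Phi,D\rangle$ on $\mathcal C$.*

Apply the lemma with $\mathcal S=\Delta_\varphi$, using (7) and Lemma A.5. By Lemma A.4, (2) holds at every nonexceptional pair.

### Step 6: The "if" Side

Suppose (2) holds at all nonexceptional pairs, and let $\boldsymbol\mu$ and $E$ be as in Axiom 1. The case $E=\Omega$ is trivial. Otherwise the experts agree on a state outside $E$, at both $\boldsymbol\mu$ and $\boldsymbol\mu^E$, so neither profile belongs to an exceptional pair.

Let $\alpha>0$ be the common probability of $E$. Since $\sum_i\varphi_i=\varphi$ for every split,

$$
\varphi\big(U_{\boldsymbol\mu}(vEh)\big)=\alpha\,\varphi\big(U_{\boldsymbol\mu^E}(v)\big)+\sum_{\omega\notin E}\mu_1(\omega)\varphi(h(\omega)).
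$$

The last term does not depend on $v$, so Axiom 1 holds. ∎

## Appendix B: Proofs for Sections 3 and 4

Write $\mathbf 1$ for the vector of ones in $\mathbb R^n$.

**Lemma B.1.** *If Weak Commutativity holds and $U_{\boldsymbol\mu}(v)=I(\boldsymbol\mu\cdot v)$ for some $I:\mathbb R^n\to\mathbb R$, then the rule is a dual-self rule.*

*Proof.* Law Invariance holds, so Step 1 applies. Also $I(c\mathbf 1)=c$, so $x\circ_\beta y=\beta x+(1-\beta)y$.

Any $a\in\mathbb R^n$ is the vector of expectations of some pair supported on two states. Give a third state the payoff $c$ and the common probability $1-\beta$. By Lemma A.2,

$$
I(\beta a+(1-\beta)c\mathbf 1)=\beta I(a)+(1-\beta)c\quad\text{for }\beta\in(0,1].
$$

Hence $I$ is positively homogeneous and $I(a+c\mathbf 1)=I(a)+c$.

Now let $a\ge b$ and take $T$ large. On three states, let $w=(T,-T,0)$ and $v=(T,-T,T)$, with both acts zero elsewhere. Let $\mu_i=(p_i,q_i,r_i)$, where

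$$
r_i=(a_i-b_i)/T,\qquad p_i-q_i=b_i/T,\qquad p_i+q_i=1-r_i.
$$

For large $T$ these are probabilities, and $\boldsymbol\mu\cdot v=a$ and $\boldsymbol\mu\cdot w=b$. Dominance gives $I(a)\ge I(b)$.

It follows that $I(a)-I(b)\le\max_i(a_i-b_i)$ for all $a,b$. Apply Lemma A.6 with $\mathcal S=\Delta N$ and $\mathcal C=\mathbb R^n$. ∎

When Lemma A.1 applies, define $I_{y,x}(a)=M(P)$ for $y<x$ and $a\in[y,x]^n$, where $P_i$ is the lottery on $\{y,x\}$ with mean $a_i$.

### B.1 Proof of Theorem 3.1

Statement 1 implies statement 2. Statement 3 implies statement 1 by (1) and Step 6.

Assume statement 2. If $y<x<x'$, an act taking these three values can induce the profiles defining both $I_{y,x}(a)$ and $I_{y,x'}(a)$. By Mean Invariance, the two values are equal. The same argument applies to lowering $y$. Any two intervals lie in a common one, so $I_{y,x}(a)$ has a single value $I(a)$, and $I(c\mathbf 1)=c$.

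Given a nonconstant act $v$, move each expert's probability onto a best state and a worst state, preserving her expectation. Mean Invariance gives $U_{\boldsymbol\mu}(v)=I(\boldsymbol\mu\cdot v)$. Lemma B.1 yields statement 3. ∎

### B.2 Proof of Theorem 4.1

If $\ell\le n$, Proposition 4.1(1) provides a counterexample. Suppose $\ell>n$ and the three conditions hold.

Let $P$ be supported in $Z$ with $|Z|<\ell$, and let $z\in Z$ satisfy $z=\theta x+(1-\theta)y$ with $\theta\in(0,1)$. Realize $P$ using two states for the payoff $z$, with each expert dividing $P_i(z)$ between them in the ratio $\theta:(1-\theta)$. Now change the payoffs in these two states to $x$ and $y$. No expert's expectation changes, so by Pareto the value is unchanged. Call this operation *spreading*.

Spreading one point of a two-point support onto the other point and a new endpoint shows that $I_{y,x}(a)$ is unchanged when the interval is enlarged. So it has a single value $I(a)$. For a larger support with fewer than $\ell$ points, spread the intermediate payoffs onto the two extreme payoffs, one at a time. This shows that $U_{\boldsymbol\mu}(v)=I(\boldsymbol\mu\cdot v)$ whenever $v$ is not injective.

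If $v$ is injective, then $\Omega$ is finite. Since $\ell>n$, there is $w\ne0$ with $\boldsymbol\mu\cdot w=0$, and such a $w$ cannot be constant. Hence $v+tw$ is not injective for some $t$. By Pareto,

$$
U_{\boldsymbol\mu}(v)=U_{\boldsymbol\mu}(v+tw)=I(\boldsymbol\mu\cdot v).
$$

Apply Lemma B.1. ∎

### B.3 Proof of Proposition 4.1

**Part 1.** Let $\|\cdot\|$ denote the sum of the absolute values of the coordinates. Choose an exceptional pair $(\boldsymbol\mu^*,v^*)$ with all probabilities positive. If $\ell\le n$, also require the $n\times\ell$ matrix $\boldsymbol\mu^*$ to have rank $\ell$. These conditions hold generically.

Take a closed ball $B$ of radius $\delta>0$ around this pair, and $\eta>0$, such that throughout $B$:

- every pair is exceptional;
- all probabilities, and all gaps between payoffs, are at least $\eta$;
- if $\ell\le n$, then $\|\boldsymbol\mu\cdot w\|\ge\eta\|w\|$ for all $w$.

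Define $U^0_{\boldsymbol\mu}(v)=\frac1n\sum_i\mu_i\cdot v$ and

$$
U_{\boldsymbol\mu}(v)=U^0_{\boldsymbol\mu}(v)+\frac{\eta}{2n}\max\big\{0,\ \delta-\|\boldsymbol\mu-\boldsymbol\mu^*\|-\|v-v^*\|\big\}.
$$

The perturbation vanishes outside $B$ and is Lipschitz with constant $\eta/(2n)$. So it suffices to check Dominance, Stochastic Monotonicity and Pareto when at least one of the two compared pairs lies in $B$.

- If $v\ge w$, then $U^0_{\boldsymbol\mu}(v)-U^0_{\boldsymbol\mu}(w)\ge\eta\|v-w\|$.
- Suppose $\boldsymbol\mu'$ stochastically dominates $\boldsymbol\mu$ for the act $v$. The differences of expert $i$'s tail probabilities at the payoffs of $v$ are nonnegative and sum to at least $\frac12\|\mu_i'-\mu_i\|$. Hence $U^0_{\boldsymbol\mu'}(v)-U^0_{\boldsymbol\mu}(v)\ge\frac{\eta}{2n}\|\boldsymbol\mu'-\boldsymbol\mu\|$.
- If $\ell\le n$ and $\boldsymbol\mu\cdot v\ge\boldsymbol\mu\cdot w$, then $U^0_{\boldsymbol\mu}(v)-U^0_{\boldsymbol\mu}(w)\ge\frac\eta n\|v-w\|$.

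In each case the perturbation cannot reverse the comparison. Since $U=U^0$ at nonexceptional pairs, $U$ fixes constants, satisfies Sensitivity, and satisfies Weak Commutativity by Step 6.

Suppose $U$ had the form (2) everywhere. It equals the expectation at every consensus, so $\varphi$ would be linear. For a consensus $\boldsymbol\nu$, both $U$ and $U^0$ would then satisfy

$$
U_{\alpha\boldsymbol\mu^*+(1-\alpha)\boldsymbol\nu}(v^*)=\alpha U_{\boldsymbol\mu^*}(v^*)+(1-\alpha)\,\nu_1\cdot v^*.
$$

For small $\alpha>0$, the pair on the left lies outside $B$, where the two rules agree. This forces $U_{\boldsymbol\mu^*}(v^*)=U^0_{\boldsymbol\mu^*}(v^*)$, a contradiction.

**Part 2.** It suffices to consider injective $v$. Choose adjacent payoffs $x<x'$ for which $\varphi(x')-\varphi(x)$ is smallest. This gap is at most the stated bound.

Let $v^-$ lower the payoff $x'$ to $x$, and let $v^+$ raise the payoff $x$ to $x'$. Neither act is injective, so $U$ and $V$ agree on both. By Dominance, $U_{\boldsymbol\mu}(v)$ and $V_{\boldsymbol\mu}(v)$ lie between $V_{\boldsymbol\mu}(v^-)$ and $V_{\boldsymbol\mu}(v^+)$. For every split,

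$$
\sum_i\int\big[\varphi_i(v^+)-\varphi_i(v^-)\big]\,d\mu_i\le\sum_i\big[\varphi_i(x')-\varphi_i(x)\big]=\varphi(x')-\varphi(x).
$$

By (2), the same bound holds for $\varphi(V_{\boldsymbol\mu}(v^+))-\varphi(V_{\boldsymbol\mu}(v^-))$. ∎

## Appendix C: Proof of Lemma A.6

For $R\in\mathcal C$, define the closed convex set

$$
\Lambda_R=\{\Phi\in\mathcal S:\langle\Phi,R\rangle\ge K(R)\}.
$$

I claim that for all $R,D\in\mathcal C$, some $\Phi\in\Lambda_R$ satisfies $\langle\Phi,D\rangle\le K(D)$. Otherwise, the compact convex set

$$
\big\{\big(\langle\Phi,R\rangle-K(R),\ K(D)-\langle\Phi,D\rangle\big):\Phi\in\mathcal S\big\}
$$

is disjoint from $\mathbb R^2_+$. Strict separation gives $a,b\ge0$ such that

$$
\max_{\Phi\in\mathcal S}\langle\Phi,aR-bD\rangle<aK(R)-bK(D)=K(aR)-K(bD),
$$

contrary to the hypothesis.

Thus each $\Lambda_R$ is nonempty, and $\min_{\Phi\in\Lambda_R}\langle\Phi,D\rangle\le K(D)$, with equality when $R=D$.

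Let $\boldsymbol\Lambda$ be the closure of $\{\Lambda_R:R\in\mathcal C\}$ in the Hausdorff metric. It is compact, and its members are nonempty, closed and convex. The map $\Lambda\mapsto\min_{\Phi\in\Lambda}\langle\Phi,D\rangle$ is continuous, so its maximum over $\boldsymbol\Lambda$ equals $K(D)$. ∎
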